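\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Ot}{\widetilde{O}}

\title{Dynamic Maximal Independent Set in $\Ot(m^{3/5})$ Update Time\\ against Adaptive Adversaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of maintaining a maximal independent set in a graph with $n$ vertices and at most $m$ edges while an adaptive adversary inserts and deletes edges. Chen, Fan, and Zhang (2026) recently lowered the amortized update time from $O(m^{2/3})$ to $\Ot(m^{5/8})$, using random samples that are hidden from the adversary. For combinatorial algorithms there is a conditional lower bound of $m^{1/2-o(1)}$.

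We give a simpler algorithm with amortized update time $O(m^{3/5}\log^2 n)$. Its output is always correct. With high probability, its time bound holds for all update sequences simultaneously, so the adversary may be shown every random bit in advance. Fixing these bits gives a non-uniform deterministic algorithm with the same update time.
\end{abstract}

\section{Introduction}

A dynamic graph algorithm keeps a solution up to date while the edges of its input change. This paper concerns the \emph{maximal independent set} (MIS) problem. The graph $G=(V,E)$ has $n$ vertices, starts with no edges, and never has more than $m$ edges. After each edge insertion or deletion, the algorithm must hold an independent set $M$ such that every vertex outside $M$ has a neighbor in $M$, and it must report how $M$ changed.

Keeping a count of the MIS neighbors of every vertex gives amortized update time proportional to the maximum degree. The first bound sublinear in $m$ was $O(m^{3/4})$, due to Assadi, Onak, Schieber, and Solomon~\cite{AOSS18}. Gupta and Khan~\cite{GK21} reduced it to $O(m^{2/3})$, and Du and Zhang~\cite{DZ18} independently reached the same exponent. All of these algorithms are deterministic.

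What randomization can achieve depends on how the updates are chosen. If they are fixed in advance by an \emph{oblivious} adversary, polylogarithmic update time is possible~\cite{BDHSS19,CZ19}. An \emph{adaptive} adversary sees each output before choosing the next update. In that model, Bernstein, Bhattacharya, Fischer, Kiss, and Saranurak~\cite{BBFKS26} showed that combinatorial algorithms need $n^{1-o(1)}$, and hence $m^{1/2-o(1)}$, amortized time under the combinatorial Boolean matrix multiplication hypothesis.

Chen, Fan, and Zhang~\cite{CFZ26} were the first to pass the exponent $2/3$ against adaptive adversaries. Their algorithm takes $\Ot(m^{5/8})$ amortized time\footnote{The notation $\Ot(\cdot)$ hides powers of $\log n$.} with high probability on sequences of polynomial length, provided that the adversary sees only the outputs. To our knowledge this is the best previous bound. It leaves two questions.

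\begin{center}
\fbox{\parbox{0.9\linewidth}{How close to $m^{1/2}$ can the update time be brought? Does beating $m^{2/3}$ require hiding information from the adversary?}}
\end{center}

\subsection{Our Result}

We lower the exponent to $3/5$ and show that nothing needs to be hidden.

\begin{theorem}\label{thm:main}
There is a randomized algorithm that maintains an MIS of an initially empty $n$-vertex graph under edge insertions and deletions, with at most $m$ edges present at any time. It is initialized in $O(n)$ time and its output is always correct. For every $c\ge1$, with probability at least $1-n^{-c}$ over its random bits, the following holds simultaneously for every update sequence and every $T\ge1$: the first $T$ updates take total time
\[
 O\bigl(c\,T\,m^{3/5}\log^2 n\bigr).
\]
\end{theorem}

Since one random string works for all sequences, the theorem covers a \emph{clairvoyant} adversary, which knows all past and future random bits. It also places no limit on the number of updates. A good string can be fixed once and for all.

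\begin{corollary}\label{cor:advice}
For all $n$ and $m$ there is a string of $\Ot(m^{6/5})$ bits, depending only on $n$ and $m$, given which a deterministic algorithm maintains an MIS in $O(m^{3/5}\log^2 n)$ amortized time on every update sequence.
\end{corollary}

\begin{table}[h]
\centering
\begin{tabular}{lll}
\toprule
Reference & Amortized update time & Setting\\
\midrule
\cite{AOSS18} & $O(m^{3/4})$ & deterministic\\
\cite{GK21} & $O(m^{2/3})$ & deterministic\\
\cite{CFZ26} & $\Ot(m^{5/8})$ & adaptive adversary, private random bits\\
Theorem~\ref{thm:main} & $\Ot(m^{3/5})$ & adaptive adversary, public random bits\\
\midrule
\cite{BBFKS26} & at least $m^{1/2-o(1)}$ & conditional, combinatorial algorithms\\
\bottomrule
\end{tabular}
\caption{Fully dynamic MIS against adaptive adversaries.}
\end{table}

\paragraph{The $\Ot(m^{5/8})$ algorithm.}
We build on three ideas from~\cite{CFZ26}. First, a vertex of small degree stays outside the MIS as long as a sample of its high-degree MIS neighbors is nonempty. Second, when the sample is empty, the vertex joins the MIS and evicts those neighbors. Third, when too many vertices depend on samples, the algorithm adds many of them to the MIS and recomputes the high-degree part.

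\paragraph{Our approach.}
In~\cite{CFZ26}, a vertex of intermediate degree that enters and leaves the MIS forces many samples to be discarded and drawn again. We avoid this cost by dividing the MIS into a \emph{settled} part and a \emph{tentative} part. Only settled vertices cause samples to be discarded. We settle vertices in large batches, and each batch pays for a complete rebuild of the tentative part.

\paragraph{Adaptivity.}
The analysis in~\cite{CFZ26} bounds the number of evictions caused by each vertex, by simulating the algorithm inside two probabilistic games. We bound only the total number of evictions, by a union bound over short descriptions of entire executions. This is a simple instance of entropy compression~\cite{MT10} in the dynamic form introduced by Assadi and Yazdanyar~\cite{AY26} and by Haeupler et al.~\cite{HMRST26}, in which the description includes the adversary's moves.

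\paragraph{What remains open.}
We do not reach the exponent $1/2$, and we do not know whether it is attainable. The gap to the conditional lower bound shrinks from $m^{1/8}$ to $m^{1/10}$, and Section~\ref{sec:parameters} identifies our bottleneck. We also do not know how to construct the string in Corollary~\ref{cor:advice} deterministically and efficiently, so the best uniform deterministic bound remains $O(m^{2/3})$.

\subsection{Further Related Work}

\paragraph{Other settings of dynamic MIS.}
With insertions only, $O(\sqrt m)$ amortized time is achievable deterministically~\cite{GKS26}, and the lower bound of~\cite{BBFKS26} already applies. Graphs of arboricity $\alpha$ admit a deterministic fully dynamic algorithm with $O(\alpha^2\log^2 n)$ amortized time~\cite{OSSW20}.

\paragraph{Other symmetry-breaking problems.}
Maximal matching can be maintained deterministically in $n^{1/2+o(1)}$ amortized time~\cite{CKS26}. A $(\Delta+1)$-coloring can be maintained in $\Ot(\sqrt n)$ time against adaptive adversaries~\cite{AY27,GH27}; the analysis in~\cite{AY27} also uses entropy compression.

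\section{Technical Overview}

Let $W$ be the target update time. Call a vertex \emph{heavy} if its degree exceeds $W$ and \emph{light} otherwise. There are $O(h)$ heavy vertices, where $h=m/W$. A light vertex can afford to notify all its neighbors when it enters or leaves the MIS. A heavy vertex cannot, and this is the whole difficulty. We ignore constants and logarithms in this section.

\subsection{Settled and Tentative Vertices}

Following~\cite{CFZ26}, we let a heavy MIS vertex notify the other heavy vertices and a sample of the light vertices that might depend on it. Giving a light vertex its initial sample takes polynomial time, so we must limit how often this happens.

In~\cite{CFZ26}, a low-degree vertex loses its sample as soon as it gains an MIS neighbor of intermediate degree. One later update can remove that neighbor and force all the affected samples to be drawn again. The low-degree vertices holding samples must therefore be few enough to initialize \emph{in a single update}. That paper allows $m^{1/2}$ of them, and reaching this limit triggers an expensive rebuild.

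We instead keep an independent set $S$ of settled light vertices, and let $R$ be the set of vertices that are neither in $S$ nor adjacent to it. The rest of the MIS is a tentative MIS of $G[R]$, with a light part $I$ and a heavy part $J$. Time is divided into epochs. Within an epoch $S$ only shrinks, by at most two vertices per update, so $R$ only grows. Every light vertex of $R$ keeps its sample for the entire epoch, however $I$ changes.

Put $q=W/h$. An epoch ends after $q$ updates, or earlier in either of two cases.
\begin{itemize}
\item \emph{$R$ grows beyond a constant times $W$.} Only $O(W)$ vertices have degree above $h$, so $R$ contains an independent set of $q$ vertices of degree at most $h$. We discard $I$ and $J$ and settle such a set.
\item \emph{$I$ reaches size $q$.} We discard $J$ and settle $I$.
\end{itemize}
In both cases $S$ gains $q$ vertices. Since $S$ starts as all of $V$ and loses at most two vertices per update, $T$ updates produce $O(T/q)$ epochs.

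The two rules complement each other. The first must be free to discard $I$, since a few vertices of $I$ may dominate most of $R$. The second keeps $I$ small enough that discarding it is cheap. As a result, $R$ can be as large as $W$ itself.

\subsection{Colors and the Number of Evictions}

We sample by means of $q$ colors. The light vertices of $R$ receive colors in cyclic order, so each color class has $O(h)$ members. A heavy vertex receives a new random color whenever it enters $J$, and it notifies only the heavy vertices and the light vertices of that color. Every change to $J$ then costs $O(h)$, whatever the random choices are.

A light vertex that sees no MIS neighbor joins $I$ and evicts its neighbors in $J$. The number of evictions is the only quantity for which we need randomness. Each evicted vertex must have avoided the color of the vertex that evicts it, which has probability $1-1/q$.

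Now write down the edge updates and the light vertices that join $I$, in order. This record has $O(T)$ symbols. It determines the evolution of $J$ \emph{without reference to the random colors}. A fixed record with $K$ evictions can therefore occur with probability at most $e^{-K/q}$. There are only $n^{O(T)}$ records, so with high probability every record that can occur has $K=O(Tq\log n)$.

\subsection{Choice of Parameters}\label{sec:parameters}

Evictions cost $qh=W$ per update. Each epoch initializes $O(W)$ light vertices and recomputes $J$, which together cost $O(h^2)$ when $q\le h$. The amortized update time is thus
\[
 W+\frac{h^2}{q}=W+\frac{m^3}{W^4},
\]
and the two terms agree at $W=m^{3/5}$, $h=m^{2/5}$, and $q=m^{1/5}$. To improve the exponent within this scheme, one would have to avoid spending $h^2$ time once every $W^2/m$ updates.

\section{Preliminaries}

We take $V=\{1,\dots,n\}$ with $n\ge2$ and assume $1\le m\le n^2$. We write $N(v)$ for the current neighborhood of $v$, and $N[S]$ for $S$ together with all its neighbors. An update is specified by a pair $\{u,v\}$: the edge is deleted if present and inserted otherwise.

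We work in the word RAM model. Per-vertex data are stored in arrays, and neighborhoods and other dynamic sets are stored in balanced search trees. Adjacency tests and set operations therefore take $O(\log n)$ deterministic time.

Let $q\ge2$ be the smallest power of two with $q^5\ge m$, so that $q=O(m^{1/5})$. A \emph{color} is an element of $\{0,\dots,q-1\}$. The only randomness is a sequence
\[
 \chi=(\chi_1,\chi_2,\dots)
\]
of independent uniform colors, each generated when it is first needed. Once $\chi$ and the update sequence are fixed, the execution is deterministic.

\section{Dynamic Maximal Independent Set}

\subsection{Data Structures}

\paragraph{Settled and residual vertices.}
We maintain an independent set $S$ of \emph{settled} vertices, the counter $|N(v)\cap S|$ for every $v\in V$, and the \emph{residual set} $R=V\setminus N[S]$. Two operations change $S$.
\begin{itemize}
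\item To \emph{settle} $v\in R$, move it from $R$ to $S$, increment the counters of its neighbors, and delete those neighbors from $R$.
\item To \emph{unsettle} $v\in S$, move it from $S$ to $R$, decrement the counters of its neighbors, and add to $R$ each neighbor whose counter becomes zero.
\end{itemize}

The remaining structures belong to the current \emph{epoch} and are discarded when it ends.

\paragraph{Degree partition.}
Every residual vertex is \emph{admitted} to the epoch once, either when the epoch starts or when the vertex joins $R$. It is placed in the heavy set $H$ if its degree at admission exceeds $q^3$, and in the light set $L$ otherwise. The $k$th light vertex admitted in the epoch gets color $k\bmod q$. These assignments last until the epoch ends. We store the set $L_a$ of light vertices of each color $a$.

\paragraph{The tentative independent set.}
We maintain sets $I\subseteq L$ and $J\subseteq H$ whose union is independent. The output is
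\[
 M=S\cup I\cup J.
\]
An insertion of a vertex into $J$ is called an \emph{entry}. Entries are numbered $1,2,\dots$ over the whole execution. The vertex inserted by entry $i$ has color $\chi_i$ until it leaves $J$. We store the set $J_a$ of members of $J$ of each color $a$.

\paragraph{Witness counters.}
For $v\in R$ we maintain
\[
 d(v)=
 \begin{cases}
 |N(v)\cap(I\cup J)| & \text{if } v\in H,\\
 |N(v)\cap(I\cup J_a)| & \text{if } v\in L_a.
 \end{cases}
\]
A vertex $v\in R\setminus(I\cup J)$ is \emph{pending} if $d(v)=0$. The pending heavy vertices and the pending light vertices are kept in two search trees, which are adjusted whenever a counter or a membership changes.

The counters are maintained as follows.
\begin{enumerate}[(C1)]
\item When $v$ is admitted, compute $d(v)$ by testing $v$ for adjacency with every member of $I\cup J$ if $v\in H$, or of $I\cup J_a$ if $v\in L_a$.
\item When $v$ enters or leaves $I$, scan $N(v)$ and adjust the counter of every neighbor in $R$.
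\item When $x$ enters or leaves $J_a$, test $x$ for adjacency with every member of $H\cup L_a$ and adjust the counters of the neighbors found.
\item When an edge with both endpoints in $R$ is inserted or deleted, adjust the counters of its endpoints according to their definition.
\end{enumerate}

\subsection{Algorithm Description}

Initially $S=V$, all other sets are empty, and the first epoch begins. This takes $O(n)$ time. Whenever several vertices are admitted, settled, unsettled, or evicted together, they are processed in increasing order.

\subsubsection{Preparation}

An update $\{u,v\}$ begins with three steps.
\begin{description}
\item[Step 1.] Unsettle each of $u,v$ that belongs to $S$. Admit all vertices that join $R$.
\item[Step 2.] Insert or delete the edge. If it was inserted and both endpoints lie in $I\cup J$, remove the larger endpoint from $I\cup J$.
\item[Step 3.] If $|R|>4q^3$, or if Step 2 has now been executed $q$ times in the current epoch, perform a rebuild.
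\end{description}

\subsubsection{Restoring Maximality}

\begin{description}
\item[Step 4.] While some vertex is pending, do the following.
\begin{enumerate}[(a)]
\item If a heavy vertex is pending, insert the smallest one into $J$.
\item Otherwise, \emph{accept} the smallest pending light vertex $z$. That is, find $N(z)\cap J$ by scanning $N(z)$, \emph{evict} these vertices from $J$, and insert $z$ into $I$. If now $|I|=q$, perform a rebuild and continue the loop in the new epoch.
\end{enumerate}
\end{description}
When the loop ends, the algorithm reports the net change in $M$.

\paragraph{Rebuild.}
A rebuild ends the current epoch and starts the next one.
\begin{enumerate}[(R1)]
\item If $|I|=q$, settle every vertex of $I$.
\item Discard all structures of the epoch, including $I$ and $J$.
\item Go through $R$ and settle each vertex that has degree at most $q^2$ and is still in $R$ when it is reached.
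\item Start a new epoch with $I=J=\emptyset$ and admit every vertex of $R$.
\end{enumerate}
Since Step 4 rebuilds as soon as $|I|=q$, we have $|I|<q$ throughout Steps 1--3. In particular, (R1) does nothing in a rebuild called from Step 3.

\subsection{Proof of Correctness}

The statements in this subsection hold for every choice of $\chi$.

\begin{lemma}\label{lem:invariants}
The following properties hold after each of Steps 1--3 and after each iteration of Step 4.
\begin{enumerate}[(I)]
\item The set $S$ is independent and $R=V\setminus N[S]$.
\item The set $I\cup J$ is an independent subset of $R$.
\item Every counter $d(v)$ agrees with its definition.
\end{enumerate}
Moreover, no vertex leaves $R$ during an epoch, and the degree of a vertex does not change while it is settled.
\end{lemma}

\begin{proof}
The properties hold initially. Settling a residual vertex and unsettling a settled vertex both preserve (I). In (R1), each vertex of $I$ is still residual when its turn comes, because $I$ is independent. After Step 1 neither endpoint of the updated edge is settled. Hence Step 2 changes no edge incident to $S$, and leaves $R$ unchanged. This proves (I) and the claim about degrees. Vertices leave $R$ only when a vertex is settled, which happens only in a rebuild.

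For (II), a newly admitted vertex starts outside $I\cup J$, and Step 2 resolves the only conflict that a new edge can create. A pending heavy vertex has no neighbor in $I\cup J$. A pending light vertex has no neighbor in $I$, and its neighbors in $J$ are evicted before it joins. A rebuild leaves $I\cup J$ empty.

Finally, the quantity defining $d(v)$ changes only when $I$, $J$, or an edge inside $R$ changes. Rules (C1)--(C4) cover admission and each of these events, which gives (III).
\end{proof}

\begin{lemma}\label{lem:correct}
Every update terminates, and $M$ is then an MIS of $G$.
\end{lemma}

\begin{proof}
Step 4 never unsettles a vertex, and each rebuild that it calls enlarges $S$. It therefore calls finitely many rebuilds. At most $q$ vertices are accepted between rebuilds, and between acceptances $J$ only grows. So the loop terminates.

By (I) and (II), $M$ is independent. A vertex outside $S\cup R$ has a neighbor in $S$. A vertex $v\in R\setminus(I\cup J)$ is not pending at termination, so $d(v)>0$, and by (III) it has a neighbor in $I\cup J$.
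\end{proof}

\subsection{Probabilistic Properties against Adaptive Adversaries}

The \emph{record} of an execution is a word over the alphabet $\binom V2\cup V$, which has at most $n^2$ symbols. We append $\{u,v\}$ when the update $\{u,v\}$ begins, and we append $z$ when the light vertex $z$ is accepted.

The \emph{skeleton} of the algorithm's state consists of:
\begin{itemize}
\item the graph and the sets $S,R,H,L,I,J$;
\item the colors of the light vertices and the number of edge changes in the current epoch;
\item the number of entries so far and the entry number of each member of $J$.
\end{itemize}
It omits the colors of the heavy vertices and the counters of the light vertices.

\begin{lemma}\label{lem:skeleton}
Consider two executions, possibly with different color sequences, whose records both begin with a word $\sigma$. They make the same changes to the skeleton until each of them appends a symbol after $\sigma$ or stops.
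\end{lemma}

\begin{proof}
We use induction on $|\sigma|$. The skeletons agree initially and do not change before the first symbol is appended. Suppose that they agree when both executions append the same symbol.

If the symbol is a pair, both executions run Steps 1--3 for that pair. If it is a vertex $z$, both evict $N(z)\cap J$, insert $z$ into $I$, and rebuild if $|I|=q$. In either case, the effect on the skeleton is a function of the skeleton and the symbol. In particular, a rebuild never consults the colors of heavy vertices or the counters of light vertices.

Both executions then repeat Step 4(a) until no heavy vertex is pending. A heavy vertex is pending exactly when it lies outside $I\cup J$ and has no neighbor there, which again depends only on the skeleton. So the same vertices enter $J$, with the same entry numbers. After that, each execution either accepts a light vertex or finishes the update, and its skeleton does not change until it appends another symbol.
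\end{proof}

\begin{lemma}\label{lem:evictions}
Let $c\ge1$. With probability at least $1-n^{-c}$ over $\chi$, the following holds for every update sequence and every $\ell\ge1$: the acceptances among the first $\ell$ symbols of the record cause at most $(c+3)\,q\ell\ln n$ evictions in total.
\end{lemma}

\begin{proof}
Say that a word $\sigma$ \emph{occurs under $\chi$} if, for some update sequence, the execution with colors $\chi$ has a record beginning with $\sigma$. Fix a word $\sigma$ that occurs under at least one color sequence. Let $F(\sigma)$ be the set of pairs $(i,a)$ such that one of the acceptances in $\sigma$, by a light vertex of color $a$, evicts the vertex holding entry number $i$.

By Lemma~\ref{lem:skeleton}, the set $F(\sigma)$ depends only on $\sigma$. An entry is evicted at most once, so the pairs in $F(\sigma)$ have distinct first coordinates, and $|F(\sigma)|$ is the number of evictions.

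An accepted vertex of color $a$ is pending, and therefore has no neighbor in $J_a$. Consequently, if $\sigma$ occurs under $\chi$, then $\chi_i\ne a$ for every $(i,a)\in F(\sigma)$. These are fixed constraints on distinct independent variables, so
\[
 \Pr[\sigma\text{ occurs under }\chi]\le(1-1/q)^{|F(\sigma)|}\le e^{-|F(\sigma)|/q}.
\]
If $\sigma$ has length $\ell$ and $|F(\sigma)|>(c+3)q\ell\ln n$, this probability is at most $n^{-(c+3)\ell}$. There are at most $n^{2\ell}$ words of length $\ell$. The probability that any such word, of any length, occurs is thus at most
\[
 \sum_{\ell\ge1}n^{2\ell}\,n^{-(c+3)\ell}\le 2n^{-(c+1)}\le n^{-c}.\qedhere
\]
\end{proof}

\subsection{Runtime Analysis}

The next three lemmas hold for every $\chi$ and every update sequence. They reduce the running time to the number of evictions.

\begin{lemma}[Sizes]\label{lem:sizes}
The following hold throughout the execution.
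\begin{enumerate}[(a)]
\item Every light vertex and every settled vertex has degree at most $2q^3$.
\item $|H|\le4q^2$.
\item At most $9q^3$ vertices are admitted in an epoch, and $|L_a|\le9q^2$ for every color $a$.
\item In the first epoch, $H$ is empty and each update admits at most two vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
An epoch contains at most $q$ edge changes. A light vertex therefore has degree at most $q^3+q\le2q^3$. A vertex that becomes settled is light or has degree at most $q^2$, and its degree stays fixed while it is settled. The initially settled vertices are isolated. This proves (a).

At most $m+q\le2q^5$ edges are present at some time during an epoch. Each heavy vertex is incident to more than $q^3$ of them, which gives (b).

After (R3), every residual vertex has degree greater than $q^2$, so $|R|\le2m/q^2\le2q^3$. Together with Step 3, this shows that $|R|\le4q^3$ at the beginning of every update. By (a), Step 1 adds at most $2(2q^3+1)$ vertices. Hence $|R|\le8q^3+2\le9q^3$ at all times. No vertex leaves $R$ during an epoch, and light colors are assigned cyclically, so (c) follows.

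In the first epoch all degrees are at most $q$, so no vertex is heavy. Every settled vertex in that epoch has been settled since the start and is isolated. Unsettling it admits only the vertex itself, which proves (d).
\end{proof}

\begin{lemma}[Numbers of operations]\label{lem:counts}
Suppose that the first $T$ updates cause $K$ evictions. During these updates there are at most
\begin{enumerate}[(a)]
\item $2T$ unsettle operations and $2T$ settle operations;
\item $3T/q$ rebuilds;
\item $6T$ acceptances;
\item $K+13qT$ entries.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each update unsettles at most two vertices. Since $S$ starts as $V$, the number of settle operations never exceeds the number of unsettle operations.

(b) At most $T/q$ rebuilds are caused by an epoch reaching $q$ edge changes. We claim that every other rebuild settles at least $q$ vertices. This is immediate for a rebuild called from Step 4.

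In the remaining case, the rebuild is called from Step 3 with $|R|>4q^3$, and (R1) does nothing. At most $2q^3$ vertices have degree greater than $q^2$, so more than $2q^3$ vertices of $R$ have degree at most $q^2$. All of them leave $R$ during (R3). Each settle operation in (R3) removes at most $q^2+1\le2q^2$ vertices from $R$, so at least $q$ such operations occur. By (a), there are at most $2T/q$ rebuilds that settle $q$ or more vertices.

(c) An accepted vertex later leaves $I$ in Step 2, or leaves $I$ in a rebuild, or is still in $I$ at the end. The first case arises at most $T$ times. The second arises at most $q$ times per rebuild, hence at most $3T$ times by (b). At the end, $|I|\le n-|S|\le2T$.

(d) There are $K$ entries that end by eviction and at most $T$ that end in Step 2. Every other entry lasts until its epoch ends or until the $T$ updates are over. By Lemma~\ref{lem:sizes}(b,d), there are at most $4q^2$ such entries in each epoch and none in the first. By (b), the total is at most $K+T+4q^2\cdot3T/q\le K+13qT$.
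\end{proof}

\begin{lemma}[Running time]\label{lem:time}
If the first $T$ updates cause $K$ evictions, their total running time is $O\bigl((Tq^3+Kq^2)\log n\bigr)$.
\end{lemma}

\begin{proof}
We count array accesses, adjacency tests, and search tree operations, each of which takes $O(\log n)$ time. All bounds use Lemmas~\ref{lem:sizes} and~\ref{lem:counts}.

\medskip\noindent\emph{Settled and light vertices.}
A settle or unsettle operation scans at most $2q^3$ edges. The same is true of an acceptance, excluding the evictions it causes, and of a removal from $I$ in Step 2. There are $O(T)$ of these operations, for a total cost of $O(Tq^3)$. The edge changes themselves cost $O(T)$.

\medskip\noindent\emph{Heavy vertices.}
Rule (C3) costs $O(|H|+|L_a|)=O(q^2)$ and is applied at most twice per entry. We also charge to an entry every test made against its vertex, under rule (C1), when a light vertex is admitted. Such a light vertex has the same color as the entry and is admitted in the same epoch. Each entry thus receives at most $9q^2$ charges. The total over all entries is
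\[
 O\bigl((K+qT)\,q^2\bigr)=O(Kq^2+Tq^3).
\]

\medskip\noindent\emph{Admissions.}
Apart from the tests just charged, admitting a light vertex costs $O(1+|I|)=O(q)$. Admitting a heavy vertex costs $O(1+|I|+|J|)=O(q^2)$. The admissions of one epoch therefore cost
\[
 O(q^3\cdot q+q^2\cdot q^2)=O(q^4).
\]
There are at most $3T/q$ epochs after the first, and they contribute $O(Tq^3)$. The first epoch contributes $O(Tq)$ by Lemma~\ref{lem:sizes}(d).

\medskip\noindent\emph{Rebuilds and reporting.}
Besides settle operations and admissions, a rebuild traverses $R$ and discards structures of total size $O(q^3)$. This contributes $O(Tq^2)$ overall. Every change to $M$ occurs in one of the operations above, so logging these changes and reporting their net effect fits within the same bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Correctness is Lemma~\ref{lem:correct}. Suppose that $\chi$ satisfies the conclusion of Lemma~\ref{lem:evictions}, which happens with probability at least $1-n^{-c}$. Take any update sequence and any $T$. By Lemma~\ref{lem:counts}(c), the record of the first $T$ updates has length at most $7T$. Hence
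\[
 K\le7(c+3)\,qT\ln n.
\]
Lemma~\ref{lem:time} now bounds the total time by $O(c\,Tq^3\log^2n)$, and $q^3=O(m^{3/5})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:advice}]
Fix a sequence $\chi$ that satisfies the conclusion of Lemma~\ref{lem:evictions} with $c=1$. By the preceding proof and Lemma~\ref{lem:counts}(d), every execution with at most $2m$ updates uses only the first $O(mq\log n)$ colors. These colors form the required string of $\Ot(m^{6/5})$ bits.

To handle longer sequences, restart after every $m$ updates: restore the initial state, return to $\chi_1$, and insert the current edges one at a time. Each run then consists of at most $2m$ updates applied to an empty graph. A vertex that is not an endpoint of an update in a run remains isolated and settled throughout that run. Restoring the initial state and reporting the resulting change in $M$ therefore take $O(m\log n)$ time. Each restart, including the reinsertions, costs $O(m\cdot m^{3/5}\log^2n)$, and we charge it to the preceding $m$ updates.
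\end{proof}

\begin{thebibliography}{HMRST26}

\bibitem[AOSS18]{AOSS18}
S.~Assadi, K.~Onak, B.~Schieber, and S.~Solomon.
Fully dynamic maximal independent set with sublinear update time.
In \emph{STOC}, pages 815--826, 2018.

\bibitem[AY26]{AY26}
S.~Assadi and H.~Yazdanyar.
Fully dynamic algorithms for coloring triangle-free graphs.
arXiv:2604.20648, 2026.

\bibitem[AY27]{AY27}
S.~Assadi and H.~Yazdanyar.
Dynamic $(\Delta+1)$ vertex coloring with adaptive adversaries: Entropy compression to the rescue.
In \emph{SODA}, 2027, to appear. arXiv:2610.38787.

\bibitem[BBFKS26]{BBFKS26}
A.~Bernstein, S.~Bhattacharya, N.~Fischer, P.~Kiss, and T.~Saranurak.
Separations between oblivious and adaptive adversaries for natural dynamic graph problems.
In \emph{SODA}, pages 5669--5687, 2026. arXiv:2510.20341.

\bibitem[BDHSS19]{BDHSS19}
S.~Behnezhad, M.~Derakhshan, M.~Hajiaghayi, C.~Stein, and M.~Sudan.
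Fully dynamic maximal independent set with polylogarithmic update time.
In \emph{FOCS}, pages 382--405, 2019.

\bibitem[CFZ26]{CFZ26}
H.~Chen, S.~Fan, and T.~Zhang.
Faster dynamic maximal independent set against adaptive adversaries.
arXiv:2611.05932, 2026.

\bibitem[CKS26]{CKS26}
J.~Chuzhoy, S.~Khanna, and J.~Song.
A faster deterministic algorithm for fully dynamic maximal matching.
In \emph{STOC}, pages 1604--1615, 2026.

\bibitem[CZ19]{CZ19}
S.~Chechik and T.~Zhang.
Fully dynamic maximal independent set in expected poly-log update time.
In \emph{FOCS}, pages 370--381, 2019.

\bibitem[DZ18]{DZ18}
Y.~Du and H.~Zhang.
Improved algorithms for fully dynamic maximal independent set.
arXiv:1804.08908, 2018.

\bibitem[GH27]{GH27}
Y.~Gil and M.~M. Halld\'orsson.
Dynamic $(\Delta+1)$-coloring against an adaptive adversary: Faster, simpler, worst-case, and bounded recourse.
In \emph{SODA}, 2027, to appear. arXiv:2610.26182.

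\bibitem[GK21]{GK21}
M.~Gupta and S.~Khan.
Simple dynamic algorithms for maximal independent set, maximum flow and maximum matching.
In \emph{SOSA}, pages 86--91, 2021.

\bibitem[GKS26]{GKS26}
M.~Gupta, S.~Khan, and M.~Surendra.
Dynamic MIS revisited: Incremental, fault tolerant and fully dynamic.
In \emph{SWAT}, pages 21:1--21:11, 2026.

\bibitem[HMRST26]{HMRST26}
B.~Haeupler, S.~Mitrovi\'c, S.~Ramachandran, W.-H. Sheu, and R.~Tarjan.
Dynamic construction of the Lov\'asz local lemma.
arXiv:2604.20836, 2026.

\bibitem[MT10]{MT10}
R.~A. Moser and G.~Tardos.
A constructive proof of the general Lov\'asz local lemma.
\emph{Journal of the ACM}, 57(2):11:1--11:15, 2010.

\bibitem[OSSW20]{OSSW20}
K.~Onak, B.~Schieber, S.~Solomon, and N.~Wein.
Fully dynamic MIS in uniformly sparse graphs.
\emph{ACM Transactions on Algorithms}, 16(2):26:1--26:19, 2020.

\end{thebibliography}

\end{document}
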